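# Boolean algebras of small irredundance without diamond or GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let λ be a singular strong limit cardinal. Assuming □_λ, and nothing about 2^λ, we construct a Boolean algebra of size λ⁺ with no irredundant subset of size λ⁺. The finite powers of its Stone space K have hereditary density at most λ, and C(K) has density λ⁺ but no biorthogonal system of that size. The same holds if λ is regular in an inner model that computes λ⁺ correctly. Consequently, a model of ZFC with no Boolean algebra satisfying irr(B) < |B| must satisfy determinacy in L(ℝ).

## 1. Introduction

Answering a question of Monk, Shelah [S2] showed that among any (2^κ)⁺ elements of a product of κ interval algebras, some six satisfy a fixed nontrivial Boolean equation. This bounds the independence of the product. A more demanding problem from the same programme asks for an equation that expresses one of the elements in terms of the others.

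A subset X of a Boolean algebra B is *irredundant* if no a ∈ X lies in the subalgebra generated by X∖{a}. Let irr(B) be the supremum of the sizes of irredundant sets; see Monk [M].

> **Problem.** Does ZFC prove that there is an infinite Boolean algebra with irr(B) < |B|?

Rosłanowski and Shelah [RS] note that no ZFC example is known, and the problem is Question 5.14 in Koszmider's survey [Ko]. Its linear counterpart asks for a Banach space whose biorthogonal systems have sizes bounded below its density.

### Previous results

At ℵ₁ the situation is understood. Uncountable algebras of countable irredundance were constructed by Rubin [R] from ◇, by Kunen from CH (see [N]), and by Todorcevic [T1] from 𝔟 = ℵ₁. Kunen's construction and one of Shelah [S1] from ◇ give nonseparable Banach spaces without uncountable biorthogonal systems. Todorcevic [T2, T3] proved that forcing axioms exclude both kinds of example. Brech and Koszmider [BK] forced an algebra of size ℵ₂ with countable irredundance.

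The examples known to me at larger successor cardinals use instances of GCH or diamond, or are added by forcing, as in [RS].

Cummings and Shelah [CS] obtained, from supercompact cardinals, a model in which every infinite Boolean algebra B has an irredundant subset X with 2^{|X|} = 2^{|B|}. They report that Shelah showed this statement to imply a failure of weak square. That remark is the closest precedent to our result. It does not by itself give irr(B) < |B|, since the supremum defining irr(B) may merely be unattained.

### New results

**Theorem A.** Let λ be a singular strong limit cardinal. Assume one of the following:

- (a) □_λ holds;
- (b) λ is regular in an inner model W of ZFC with (λ⁺)^W = λ⁺.

Then there is a Boolean algebra B, with Stone space K, such that for every n ≥ 1:

1. |B| = λ⁺, and K has a point of character λ⁺.
2. Every subset of B of size λ⁺ contains distinct a, b, c with a = b∧c or a = b∨c.
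3. The algebra Clop(Kⁿ) has irredundance at most λ, and every subspace of Kⁿ has density at most λ.
4. The Banach space C(Kⁿ) has density λ⁺, and each of its subsets of size λ⁺ has an element in the closed convex hull of the others. In particular, it has no biorthogonal system of size λ⁺.

Thus the irredundance, incomparability, spread and hereditary density of B are at most λ, while its cardinality, character and hereditary Lindelöf degree equal λ⁺.

There is no hypothesis on 2^λ. Case (b) covers, for example, Prikry extensions in which the singular cardinal hypothesis fails at λ. Both hypotheses persist to every outer model in which λ remains a strong limit cardinal and λ⁺ is preserved. No forcing with those preservation properties can therefore remove all the examples, in contrast with the situation at ℵ₁.

Steel [St] proved that if □_λ fails at some singular strong limit λ, then the axiom of determinacy holds in L(ℝ). This gives the following dichotomy.

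**Corollary B (ZFC).** Either AD holds in L(ℝ), or the conclusion of Theorem A holds at every singular strong limit cardinal.

So the statement that irr(B) = |B| for all infinite Boolean algebras has at least the consistency strength of infinitely many Woodin cardinals. The same is true of the statement that every Banach space of successor density has a biorthogonal system of that size.

This falls short of an outright ZFC example. The remaining case is a universe in which both (a) and (b) fail at every singular strong limit cardinal.

### Method

We make no attempt to guess subsets of λ⁺. Instead we define an explicit algebra B_C for each club C in cf(λ), and prove that all but a meagre set of these algebras work. There are so few clubs that counterexamples for all of them can be made homogeneous simultaneously. A Baire category argument then finds a club that defeats its own counterexample.

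Several ingredients have earlier sources. The filtrations of Section 2 are Todorcevic's subadditive functions in another notation [T4]. The algebras are modelled on his constructions at ℵ₁ from a Cohen real and from capturing schemes [T4, T5]. Combining counterexamples to many candidates, to show that one candidate works, recalls the super-Souslin trees of Shelah and Stanley [SS]. Lemma 2 is a pressing-down argument of the kind used in [S2].

## 2. Coherent filtrations and twins

Throughout, λ is a singular strong limit cardinal and κ = cf(λ).

A *coherent filtration* is a family of sets P_i(β), for i < κ and β < λ⁺, such that:

- **(F1)** P_i(β) increases with i, and ⋃_{i<κ} P_i(β) = β;
- **(F2)** |P_i(β)| < λ;
- **(F3)** if α ∈ P_i(β), then P_i(α) = P_i(β) ∩ α.

The hypotheses (a) and (b) are used only to obtain such a family. The following proposition is essentially known [T4]; we include a proof.

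**Proposition 1.** Each of (a) and (b) implies that there is a coherent filtration.

*Proof.* Write α <_i β for α ∈ P_i(β), and put P_i[α] = P_i(α) ∪ {α}. We define the sets by recursion on β, with P_i(0) = ∅ and P_i(α+1) = P_i[α]. At a limit β, the set P_i(β) will have the form ⋃_{α∈X} P_i[α] for a <_i-chain X ⊆ β. Any such choice preserves (F3).

If cf(β) ≤ κ, we can *glue* as follows. Take an increasing sequence ⟨β_ξ : ξ < cf(β)⟩ cofinal in β. Let i_ξ be the least i ≥ ξ for which {β_ζ : ζ ≤ ξ} is a <_i-chain. Then i₀ = 0, and i_ξ < κ because κ is regular. Set

$$P_i(\beta)=\bigcup\{P_i[\beta_\xi] : i_\xi\le i\}.$$

This satisfies (F1) and (F3), and the union has at most |i|+1 terms.

Assume (b). Work in W, using λ in place of κ as the index set, and glue at every limit ordinal. Regularity of λ in W gives (F2). Then, in V, restrict the indices to a cofinal subset of λ of order type κ.

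Assume (a). Fix clubs c_β ⊆ β, for limit β < λ⁺, such that otp(c_β) ≤ λ and c_α = c_β ∩ α whenever α ∈ acc(c_β). Here acc(c_β) is the set of limit points of c_β below β. Fix increasing cardinals λ_i ≥ κ, for i < κ, cofinal in λ. We maintain |P_i(β)| ≤ λ_i and, for limit β,

$$\operatorname{otp}(c_\beta)\le\lambda_i\ \Longrightarrow\ \operatorname{acc}(c_\beta)\subseteq P_i(\beta).\tag{$*$}$$

Suppose that otp(c_β) < λ and acc(c_β) is unbounded in β. For those i with otp(c_β) ≤ λ_i, the induction hypothesis makes acc(c_β) a <_i-chain, and we put

$$P_i(\beta)=\bigcup\{P_i[\alpha]:\alpha\in\operatorname{acc}(c_\beta)\}.$$

For smaller i, put P_i(β) = ∅. All requirements are preserved.

In the remaining cases cf(β) is ω or κ. We glue, choosing β₀ = max acc(c_β) if this maximum exists. If it does, (∗) follows from (∗) at β₀. If it does not, then either acc(c_β) is empty or otp(c_β) = λ, and (∗) is vacuous. ∎

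Fix a coherent filtration. For α < β, let d(α,β) be the least j with α ∈ P_j(β). For i < κ, define

$$A_i(\beta)=\{\beta\}\cup\{\alpha<\beta:d(\alpha,\beta)<i\},\qquad p_i(\beta)=\operatorname{otp}(A_i(\beta)\cap\beta).$$

The sets A_i(β) have size less than λ and increase from A₀(β) = {β} to their union β+1. By (F1) and (F3),

$$\alpha\in A_i(\beta)\ \Longrightarrow\ A_i(\alpha)=A_i(\beta)\cap(\alpha+1).\tag{1}$$

Thus p_i(α) is the position of α in every set A_i(β) that contains it. In particular, p_i is injective on each A_i(β).

An *i-isomorphism* is an increasing bijection h: A_i(γ) → A_i(δ) that preserves the values of d. If one exists, γ and δ have the same *i-type*. Since λ is a strong limit, there are at most λ different i-types. For j ≤ i and ξ ∈ A_i(γ), such an h maps A_j(ξ) onto A_j(h(ξ)). Hence p_j(h(ξ)) = p_j(ξ).

Call δ an *i-twin* of γ if δ > γ and there is an i-isomorphism h: A_i(γ) → A_i(δ) with h(ξ) ≥ ξ for all ξ.

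**Lemma 2.** Every Y ⊆ λ⁺ of size λ⁺ has an element γ which, for every i < κ, has an i-twin in Y.

*Proof.* Suppose not. Then there are i < κ and Y′ ⊆ Y of size λ⁺ such that all members of Y′ have the same i-type and none has an i-twin in Y′. Choose an uncountable regular μ < λ greater than the common size of the sets A_i(γ), γ ∈ Y′.

For each ε < λ⁺ of cofinality μ, choose γ_ε ∈ Y′ with γ_ε ≥ ε. The set R_ε = A_i(γ_ε) ∩ ε is bounded in ε. By Fodor's lemma there is η such that R_ε ⊆ η < ε for stationarily many ε.

For such an ε and any j > max(i, d(η,γ_ε)), equation (1) gives R_ε ⊆ A_j(η). The sets A_j(η), for j < κ, have at most λ subsets altogether. So R_ε is a fixed set R for λ⁺ many ε.

Take two of these, ε < ε′, with γ_ε < ε′. Both A_i(γ_ε) and A_i(γ_{ε′}) begin with R. The rest of the first set lies below ε′, and the rest of the second lies at or above ε′. Their i-isomorphism therefore satisfies h(ξ) ≥ ξ, a contradiction. ∎

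## 3. The algebras B_C

Let 𝒞 be the set of closed unbounded subsets of κ that contain 0. When κ = ω, these are just the infinite sets containing 0. Fix C ∈ 𝒞 throughout this section.

For x < γ < λ⁺, the *γ-level* of x is the largest j ∈ C with j ≤ d(x,γ). Equivalently, it is the largest j ∈ C with x ∉ A_j(γ). For this j, if there is ξ such that

$$\xi\in A_j(\gamma),\qquad \xi>x,\qquad p_j(\xi)=p_j(x),$$

then ξ is unique, and we call it the *γ-successor* of x. The point γ itself has no γ-successor.

The *γ-path* of x ≤ γ starts at x and takes γ-successors for as long as possible. Along it the ordinals strictly increase and the levels strictly decrease, so it is finite. Define

$$D_C(\gamma)=\{x\le\gamma:\text{the }\gamma\text{-path of }x\text{ reaches }\gamma\}.$$

Note that max D_C(γ) = γ. Let **B_C** be the algebra of subsets of λ⁺ generated by the sets D_C(γ). In this section we write D for D_C.

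For i ∈ C, let $\pi_i^\gamma(x)$ be the first point of the γ-path of x that belongs to A_i(γ). It is undefined if there is no such point, or if x > γ.

**Lemma 3.** Let i ∈ C.

1. If j ∈ C and j ≥ i, then $\pi_i^\gamma=\pi_i^\gamma\circ\pi_j^\gamma$ as partial maps.
2. Let j be the next element of C after i, and let y ∈ A_j(γ). Then $\pi_i^\gamma(y)=\xi$ if and only if ξ ∈ A_i(γ), ξ ≥ y and p_i(ξ) = p_i(y).
3. Let β ∈ A_i(γ). Then $\pi_i^\beta(x)=\xi$ if and only if $\pi_i^\gamma(x)=\xi$ and ξ ≤ β.
4. Let β ∈ A_i(γ). Then x ∈ D(β) if and only if $\pi_i^\gamma(x)$ is defined and belongs to D(β).
5. If h: A_i(γ) → A_i(δ) is an i-isomorphism and ξ, β ∈ A_i(γ), then ξ ∈ D(β) if and only if h(ξ) ∈ D(h(β)).

*Proof.* Part 1 follows from A_i(γ) ⊆ A_j(γ).

For part 2, if y ∈ A_i(γ), use the injectivity of p_i on that set. Otherwise y has γ-level i, and the assertion is the definition of its successor.

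For part 3, both sides fail if x > β. By (1), A_j(β) = A_j(γ) ∩ (β+1) for every j ≥ i. Hence a point y < β outside A_i(γ) has the same β-level and γ-level. Its β-successor exists exactly when its γ-successor exists and is at most β, and the two then coincide.

So the two paths from x agree until one of three things happens. They enter A_i(β) together, or they both stop, or the γ-path passes above β while the β-path stops. In the last case the γ-path stays above β. This proves part 3.

For part 4, the β-path of x reaches β exactly when $\pi_i^\beta(x)$ is defined and belongs to D(β). Now apply part 3 and D(β) ⊆ β+1.

For part 5 we may assume ξ ≤ β. The β-path of ξ stays in A_i(β). It is determined by the order, the function d, and the functions p_j for j < i. All of these are preserved by h. ∎

The next lemma shows that twins at consecutive levels of C form a sunflower with kernel at γ.

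**Lemma 4.** Let i₁ < ⋯ < i_{N+1} be consecutive elements of C. For 1 ≤ m ≤ N, let δ_m be an i_m-twin of γ, with isomorphism h_m, and suppose that

$$d(\alpha,\beta)<i_{m+1}\quad\text{for all }\alpha<\beta\text{ in }\{\gamma,\delta_1,\dots,\delta_m\}.\tag{2}$$

Then the δ_m are distinct, and there are pairwise disjoint sets E₁, …, E_N ⊆ λ⁺ such that

$$D(\beta)=D(h_m(\beta))\setminus E_m\qquad(\beta\in A_{i_1}(\gamma),\ 1\le m\le N).\tag{3}$$

*Proof.* If m < n, then $\gamma\in A_{i_n}(\delta_m)$ by (2). Hence

$$p_{i_n}(\delta_m)>p_{i_n}(\gamma)=p_{i_n}(\delta_n),$$

so δ_m ≠ δ_n. Define

$$E_m=\operatorname{dom}\pi_{i_m}^{\delta_m}\setminus\operatorname{dom}\pi_{i_m}^{\gamma}.$$

*Proof of (3).* Fix m and write i = i_m, j = i_{m+1}, δ = δ_m and h = h_m. We claim that

$$\pi_i^\gamma(x)=\xi\ \Longrightarrow\ \pi_i^\delta(x)=h(\xi).\tag{4}$$

Let $y=\pi_j^\gamma(x)$. By Lemma 3(1,2), ξ ≥ y and p_i(ξ) = p_i(y). Since γ ∈ A_j(δ), Lemma 3(3) gives $\pi_j^\delta(x)=y$. Now h(ξ) ≥ ξ ≥ y and p_i(h(ξ)) = p_i(y). Applying Lemma 3(1,2) to δ proves (4).

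Let $\beta\in A_{i_1}(\gamma)\subseteq A_i(\gamma)$. If x ∈ E_m, then x ∉ D(β) by Lemma 3(4). If x ∉ E_m, then $\pi_i^\gamma(x)$ and $\pi_i^\delta(x)$ are either both undefined or matched by h, by (4). Lemma 3(4,5) then shows that x ∈ D(β) if and only if x ∈ D(h(β)). This proves (3).

*Disjointness.* Suppose x ∈ E_m ∩ E_n with m < n. Now write i = i_n and j = i_{n+1}. By Lemma 3(1), both $\pi_j^{\delta_m}(x)$ and $\pi_j^{\delta_n}(x)$ are defined. By (2), the smaller of δ_m, δ_n belongs to A_j of the larger. So Lemma 3(3) shows that the two values are the same point y.

The point $\zeta=\pi_i^{\delta_m}(x)$ is also defined, and $\pi_i^{\delta_n}(x)=h_n(\xi)$ for some ξ ∈ A_i(γ). By Lemma 3(1,2),

$$p_i(\zeta)=p_i(y)=p_i(h_n(\xi))=p_i(\xi).$$

Since γ ∈ A_i(δ_m), both ζ and ξ belong to A_i(δ_m). Therefore ζ = ξ ≤ γ. By Lemma 3(3), $\pi_i^\gamma(x)$ is defined. This contradicts x ∈ E_n. ∎

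## 4. Almost every club works

Call C ∈ 𝒞 *good* if the following holds for all positive integers q and N. Every set of λ⁺ many q-tuples from λ⁺ contains distinct tuples u⁰, …, u^N for which there are pairwise disjoint E₁, …, E_N ⊆ λ⁺ with

$$D_C(u^0_r)=D_C(u^m_r)\setminus E_m\qquad(1\le r\le q,\ 1\le m\le N).\tag{5}$$

For a closed bounded set s ⊆ κ containing 0, put

$$[s]=\{C\in\mathcal C:C\cap(\max s+1)=s\}.$$

These sets form a base for a topology on 𝒞. Call a subset of 𝒞 *meagre* if it is a union of κ nowhere dense sets.

The space 𝒞 is not meagre. Given κ nowhere dense sets, build a chain of κ proper end-extensions, avoiding one of the sets at each successor step and taking the closure of the union at limit steps. Each term is bounded because κ is regular. The final union is a club outside all the given sets.

**Theorem 5.** The set of clubs that are not good is meagre. In particular, a good club exists.

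*Proof.* Suppose that the set ℬ of clubs that are not good is nonmeagre. For each C ∈ ℬ, fix a counterexample. It consists of integers q_C and N_C and a one-to-one sequence ⟨u(C,η) : η < λ⁺⟩ of q_C-tuples.

*Step 1: make the counterexamples homogeneous simultaneously.* Since |ℬ| ≤ 2^κ < λ, we can choose a strictly increasing sequence ⟨γ_η : η < λ⁺⟩ in λ⁺ such that γ_η exceeds all entries of u(C,η), for all C ∈ ℬ.

Let k_η(C) be the least k < κ such that A_k(γ_η) contains all entries of u(C,η). There are at most $\kappa^{2^\kappa}<\lambda$ functions from ℬ to κ. So k_η is one fixed function k(·) for all η in a set I of size λ⁺.

Partition ℬ into at most κ pieces according to the pair (k(C), N_C). Some piece 𝒲, with constant value (k,N), is dense in a basic open set [s]. By end-extending s, we may assume max s ≥ k.

For η ∈ I, record the following data:

- the order type ν < λ of A_k(γ_η);
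- for each C ∈ 𝒲, the tuple of positions of the entries of u(C,η) in A_k(γ_η).

For each ν there are at most $(|\nu|+\aleph_0)^{2^\kappa}<\lambda$ possible records. Thus there are at most λ records in all. Choose J ⊆ I of size λ⁺ on which the record is constant.

*Step 2: choose the twins.* Apply Lemma 2 to Y = {γ_η : η ∈ J}. We obtain $\gamma=\gamma_{\eta_0}$ which has an i-twin in Y for every i < κ.

Put i₁ = max s. Given i_m, where 1 ≤ m ≤ N, choose an i_m-twin $\delta_m=\gamma_{\eta_m}\in Y$ of γ, with isomorphism h_m. Then choose i_{m+1} < κ greater than i_m and large enough for (2). None of these choices refers to a particular club.

*Step 3: choose the club.* As 𝒲 is dense in [s], there is

$$C\in\mathcal W\cap[\,s\cup\{i_2,\dots,i_{N+1}\}\,].$$

The ordinals i₁, …, i_{N+1} are consecutive in C, so Lemma 4 applies to this C. In particular, η₀, …, η_N are distinct.

Since k ≤ i₁, each h_m restricts to the increasing bijection from A_k(γ) onto A_k(δ_m). The records are constant on J, so h_m carries u(C,η₀) to u(C,η_m), entry by entry.

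Equation (3) now gives (5) for the distinct tuples u^m = u(C,η_m). Since N = N_C, this contradicts the choice of the counterexample for C. ∎

## 5. Proof of Theorem A

Fix a coherent filtration by Proposition 1 and a good club C by Theorem 5. Let B = B_C and D = D_C, and let K be the Stone space of B.

**Part 1.** Since max D(β) = β, the generators are distinct, so |B| = λ⁺. Every member of B is bounded in λ⁺ or has bounded complement. The bounded members therefore form a maximal ideal. Any λ of them have a bounded union, which does not contain D(β) for large β. So the ideal is not generated by λ elements, and the dual ultrafilter has character λ⁺.

**A common step for parts 2–4.** Each x < λ⁺ determines the ultrafilter {a ∈ B : x ∈ a}, and these ultrafilters are dense in K. Equalities and norms in C(Kⁿ) can therefore be checked on (λ⁺)ⁿ.

Call a function on Kⁿ *simple* if it is continuous and takes finitely many values, all rational. A simple function depends on finitely many generators, so it has the form

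$$f(x_1,\dots,x_n)=F\Big(\big(1_{D(u_r)}(x_t)\big)_{r\le q,\ t\le n}\Big)$$

for a q-tuple u and a map F: {0,1}^{q×n} → ℚ. There are only countably many pairs (q,F).

Given λ⁺ distinct simple functions, we may thus assume that they share q and F. Their tuples are then distinct. For any N, goodness supplies distinct f₀, …, f_N among these functions and disjoint sets E₁, …, E_N satisfying (5) for their tuples. We have f_m(x₁,…,x_n) = f₀(x₁,…,x_n) unless some x_t belongs to E_m. Hence

$$|\{m: 1\le m\le N,\ f_m(\bar x)\ne f_0(\bar x)\}|\le n\quad\text{for every }\bar x\in(\lambda^+)^n.\tag{6}$$

**Part 2.** Apply this to characteristic functions, with n = 1, N = 2 and F taking values in {0,1}. At each point, at least one of f₁ and f₂ agrees with f₀. Outside E₁ ∪ E₂, both do. On E₁ ∪ E₂, equation (5) shows that f₀ has the constant value F(0,…,0). If that value is 0, then f₀ = min(f₁,f₂). If it is 1, then f₀ = max(f₁,f₂).

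**Part 3.** Apply (6) to characteristic functions of clopen subsets of Kⁿ, with N = 2n+1. Then f₀ is the pointwise majority of f₁, …, f_N, which is a Boolean combination of them. Thus irr(Clop(Kⁿ)) ≤ λ.

Let Z ⊆ Kⁿ be nonempty, with closure L. The algebra Clop(L) is a quotient of Clop(Kⁿ), and irredundant sets lift through quotients. So irr(Clop(L)) ≤ λ. By McKenzie's theorem, every maximal irredundant subset of a Boolean algebra generates a dense subalgebra [Kp, Proposition 4.23]. Hence L has a π-base of size at most λ. Choosing a point of Z in each of its members gives a dense subset of Z of size at most λ.

**Part 4.** The simple functions are dense in C(Kⁿ), and distinct characteristic functions are at distance 1. So C(Kⁿ) has density λ⁺.

Suppose X ⊆ C(Kⁿ) has size λ⁺ and no g ∈ X lies in the closed convex hull of X∖{g}. Passing to a subset of size λ⁺, we may fix ε > 0 and M such that

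$$\|g\|\le M,\qquad \operatorname{dist}\big(g,\operatorname{conv}(X\setminus\{g\})\big)>3\varepsilon\qquad(g\in X).$$

Approximate each g ∈ X within ε by a simple function. These approximations are distinct. Choose N with 2n(M+ε)/N < ε. There are distinct g₀, …, g_N ∈ X whose approximations satisfy (6). Then

$$\Big\|g_0-\frac1N\sum_{m=1}^N g_m\Big\|\le 2\varepsilon+\frac{2n(M+\varepsilon)}{N}<3\varepsilon,$$

a contradiction.

Finally, no vector of a biorthogonal system lies in the closed linear span of the others. So C(Kⁿ) has no biorthogonal system of size λ⁺. ∎

## 6. The remaining case

The proof uses only a coherent filtration at a singular strong limit cardinal. A model with irr(B) = |B| for all infinite B would therefore have no such filtration at any of these cardinals.

Coherent filtrations can fail to exist at a given λ. Suppose λ⁺ carries a uniform κ⁺-complete ultrafilter, as it does when a strongly compact cardinal lies between κ and λ. Given a coherent filtration, each α would have an index i such that α ∈ P_i(β) for almost all β. Some λ⁺ ordinals α would share the same i. By (F3) they would form a <_i-chain, contradicting (F2). Whether the conclusion of Theorem A can fail at such a λ is left open.
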